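\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}

\title{Linking spheres and the Hind--Zhang intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hind and Zhang proved that a Lagrangian torus in the cylinder $Z^4(a)$ with a Maslov-two basis of areas $(r,s)$, where $a\leq 2r\leq s$, meets a product torus $L(r,t)$ with $t\geq s$. We give a short proof. If the torus missed all these product tori, the degeneration of a single holomorphic sphere and a length--area estimate would produce a symplectic sphere that links the torus and misses them as well. In the complement of this sphere the torus is monotone, and its spectral invariants give a contradiction.
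\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to measure a domain in $\R^4$ is to list the area classes of the Lagrangian tori that it contains. This idea goes back to Sikorav and Eliashberg \cite{Si,El}, and the resulting shape invariants obstruct symplectic embeddings. Hind and Opshtein \cite{HO} treated balls and polydisks. Recent computations for more general toric domains, by Hind--Kerman \cite{HK} and Hind--Zhang \cite{HZ}, rest on intersection theorems: a torus in a thin cylinder cannot avoid a certain ray of product tori.

This paper gives a new proof of the main result of \cite{HZ}, the intersection theorem for arbitrary Lagrangian tori, in its full generality. We use standard facts about holomorphic curves and the general theory of spectral invariants of monotone Lagrangians. No result of \cite{HK} or \cite{HZ} is assumed.

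\subsection{Notation}

We use the standard symplectic form on $\C^2$, and write
\[
 Z^4(a)=\{\pi|z_1|^2<a\},\qquad L(r,t)=\{\pi|z_1|^2=r,\ \pi|z_2|^2=t\}.
\]
The Maslov index is denoted by $\mu$.

Fix $0<2r\leq s$. Compactify the disk of area $2r$ to a sphere $S^2$ of the same area, and put $X=S^2\times\C$. On $S^2$ we use the height $h=\pi|z_1|^2-r\in[-r,r]$ and an angle $\vartheta\in\R/\Z$. On $\C$ we use $z=z_2$, $\rho=\pi|z|^2$ and an angle $\theta\in\R/\Z$. Thus $\omega=dh\wedge d\vartheta+d\rho\wedge d\theta$. Set
\[
 S=\{h=r\},\qquad T_0=S^2\times\{0\},\qquad
 N=\{h=0,\ \rho\geq s\}=\bigcup_{t\geq s}L(r,t).
\]
Then $X\setminus S=Z^4(2r)$, and $A=[T_0]$ generates $H_2(X)$. We regard $X\setminus T_0$ as the part $\{\rho>0\}$ of
\[
 Y=S^2\times\R_\rho\times(\R/\Z)_\theta .
\]

\subsection{The intersection theorem}

\begin{mainthm}[{Hind--Zhang \cite[Theorem~A]{HZ}}]\label{thm:A}
Let $L\subset Z^4(a)$ be an embedded Lagrangian torus, and let $(e_1,e_2)$ be a basis of $H_1(L;\Z)$ whose members have Maslov index $2$ and areas $r$ and $s$. If $a\leq2r\leq s$, then $L$ meets $L(r,t)$ for some $t\geq s$.
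\end{mainthm}

For Hamiltonian images of product tori this is due to Hind and Kerman \cite[Corollary~1.8]{HK}. Their theorem also covers some pairs with $s<2r$ and has a refinement for polydisks; we do not address those statements.

The proof in \cite{HZ} follows \cite{HK}. It stretches the neck along both $L$ and $L(r,s)$, describes the whole limiting foliation, and locates the two tori in the leaf space by a continuity argument. It then degenerates two families of spheres of high degree and smooths the limits. After a sequence of blow-ups and blow-downs, the two tori lie in $T^*\mathbb T^2$, where the nearby Lagrangian theorem of \cite{DGI} and Gromov's intersection theorem \cite{Gr} apply.

Here we stretch along $L$ alone and follow one sphere through one point. A coarea inequality replaces the continuity argument. A Floer complex with explicit generators replaces the curves of high degree and everything that comes after them. The two halves of the argument are Theorems~\ref{thm:B} and~\ref{thm:C} below, and Theorem~\ref{thm:A} is deduced from them in Section~\ref{sec:A}.

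\subsection{Adapted spheres}

As in \cite{HK,HZ}, we view $L$ as a torus in $X$. For $v\in H_2(X,L)$, let $k(v)$ be the coefficient of $e_2$ in $\partial v$. Then
\begin{equation}\label{eq:type}
 \omega(v)=\frac r2\,\mu(v)+(s-r)\,k(v).
\end{equation}
Indeed, this holds for $A$ and for disks in $Z^4(a)$ bounded by $e_1$ and $e_2$, and these classes generate. A Lagrangian torus in $X$, with a basis $(e_1,e_2)$, is \emph{of type $(r,s)$} if it satisfies \eqref{eq:type}.

An embedded symplectic sphere $F$ in the class $A$ is \emph{adapted} to such a torus $L$ if it has a neighborhood symplectomorphic to $F\times D$ in which
\[
 F=F\times\{0\},\qquad L=\Gamma\times(D\cap\R).
\]
Here $D\subset\C$ is a disk centered at $0$, and $\Gamma\subset F$ is an embedded circle of class $e_1$. The circle cuts $F$ into two disks $D_\pm$. Each has Maslov index $2$, and hence area $r$ by \eqref{eq:type}.

\begin{example}
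For $L=L(r,s)$, each sphere $S^2\times\{z\}$ with $\pi|z|^2=s$ is adapted. When $r<a$, this torus also shows that $t\geq s$ cannot be improved to $t>s$ in Theorem~\ref{thm:A}.
\end{example}

\begin{mainthm}\label{thm:B}
Let $L$ satisfy the hypotheses of Theorem~\ref{thm:A}. If $L$ is disjoint from $N$, then some sphere adapted to $L$ is disjoint from $N$.
\end{mainthm}

The proof is in Section~\ref{sec:B}. The breaking of a sphere into two planes along a torus is taken from Dimitroglou Rizell--Goodman--Ivrii \cite{DGI}; see also \cite{CM18}. The use of $s\geq2r$ to determine the areas of the planes is taken from \cite{HZ}. We add Lemma~\ref{lem:barrier}, which keeps these planes away from $N$ by the classical length--area method.

\subsection{Rigidity in the complement of a sphere}

The only obstruction to monotonicity in \eqref{eq:type} is the term $k(v)$. It disappears when we delete a sphere that links $e_2$.

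\begin{mainthm}\label{thm:C}
Let $L\subset X\setminus T_0$ be a Lagrangian torus of type $(r,s)$ that has an adapted sphere in $X\setminus T_0$. Suppose that $e_2$ has nonzero linking number with $T_0$. Then $\psi(L)\cap N\neq\varnothing$ for every compactly supported Hamiltonian diffeomorphism $\psi$ of $Y$.
\end{mainthm}

The proof is in Section~\ref{sec:C}. The spectral invariant of $n\rho$ grows like $ns$, because $\rho$ generates a circle action. This growth rate does not depend on the values of the Hamiltonian away from $\{h=0\}$, because open hemispheres are displaceable. So $\rho$ must reach the value $s$ on $\psi(L)\cap\{h=0\}$.

\begin{remark}
Several of these ideas have precedents. A linking sphere is one of the four spheres deleted in \cite{HK}. Fukaya--Oh--Ohta--Ono \cite{FOOO} used the Floer theory of an equator to study polydisks in a cylinder. Our use of circle actions and displaceability is modeled on Entov--Polterovich \cite{EP06,EP09}, and asymptotic Lagrangian spectral invariants were studied in \cite{MVZ}. The divisibility argument in Lemma~\ref{lem:growth} is in the spirit of Lalonde--Sikorav \cite{LS}.
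\end{remark}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Let $\mathcal J$ be the space of compatible almost complex structures on $X$ that have the form $j\times i$ outside a compact set, for some complex structure $j$ on $S^2$. We use the following theorem of Gromov \cite{Gr}; see also \cite[Section~9.4]{MS}.
\begin{itemize}
\item[(G)] For $J\in\mathcal J$, each point of $X$ lies on a unique $J$-holomorphic sphere in the class $A$. This sphere is embedded and depends smoothly on the point and on $J$.
\end{itemize}
The noncompactness of $X$ is harmless here and below. The maximum principle for $|z|$ confines all curves, so $\C$ may be compactified to a sphere whose area is a large multiple of $2r$. The class $A$ then has minimal area.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $L\cap N=\varnothing$. Theorem~\ref{thm:B} gives an adapted sphere $F$, and we may assume that its neighborhood $F\times D$ misses $N$.

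\smallskip\noindent\emph{Step 1: a linking sphere.}
For small $\epsilon>0$, the spheres $F\times\{\pm i\epsilon\}$ are disjoint from $L$. Their linking numbers with loops in $L$ are well defined, since $A\cdot A=0$. The two spheres cobound $F\times[-i\epsilon,i\epsilon]$, which meets $L$ transversely along $\Gamma$. As $e_2\cdot\Gamma=\pm1$ in $L$, their linking numbers with $e_2$ differ by one. So one of them, say $T$, has nonzero linking number with $e_2$. It is disjoint from $L\cup F\cup N$.

\smallskip\noindent\emph{Step 2: straightening $T$.}
Choose a structure in $\mathcal J$ for which $T$ is holomorphic, and join it to a product structure. By (G), $T$ is isotopic to $T_0$ through embedded symplectic spheres. An isotopy of closed symplectic submanifolds is induced by a Hamiltonian isotopy \cite[Proposition~0.3]{ST}, which we can cut off outside a compact set. We obtain a Hamiltonian diffeomorphism $\phi$ of $X$ with $\phi(T)=T_0$, equal to the identity on $\{\rho\geq b\}$ for some $b>s$. The torus $\phi(L)$, with the sphere $\phi(F)$, satisfies the hypotheses of Theorem~\ref{thm:C}.

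\smallskip\noindent\emph{Step 3: straightening $\phi(N)$.}
We use an Alexander trick. For small $\epsilon>0$, the neighborhood $U=\{|h|<\epsilon,\ \rho>s-\epsilon\}$ of $N$ misses $T$, so $\phi(U)\subset Y$. Let $\sigma_\tau$ be the translation $\rho\mapsto\rho+\tau$ of $Y$. For $0\leq\tau\leq b$ it maps $U$ into itself, so we have symplectic embeddings
\[
 \iota_\tau=\sigma_{-\tau}\circ\phi\circ\sigma_\tau\colon U\longrightarrow Y.
\]
They join $\iota_0=\phi|_U$ to the inclusion $\iota_b$, and they all equal the inclusion on $U\cap\{\rho>b\}$. This subset is homotopy equivalent to $U$. Hence the closed one-form on $U$ that generates the isotopy has a primitive vanishing for $\rho>b$. Multiply this primitive by a cutoff function that is supported in $U$ and equals $1$ near $N$, and transport the product by $\iota_\tau$. The result is a compactly supported Hamiltonian on $Y$ whose flow satisfies $\psi_\tau\circ\iota_0=\iota_\tau$ on $N$.

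In particular $\psi_b(\phi(N))=N$. So $\psi_b(\phi(L))$ is disjoint from $N$, contradicting Theorem~\ref{thm:C}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Identify $L$ with $\R^2/\Z^2$ so that the $q_i$-circle represents $e_i$. Choose Weinstein coordinates $(q,p)$ near $L$, with $\omega=dp\wedge dq$. Fix $0<\epsilon<r/2$ so small that $V=\{|p|\leq2\epsilon\}$ lies in this chart and misses the closures of
\[
 U=\{|h|<\epsilon,\ \rho>s-\epsilon\}\qquad\text{and}\qquad\{h>r-\epsilon\}.
\]
Put $\delta=\epsilon/4$. Choose $\eta>0$ such that $\eta^2<\delta$ and $\eta$ is less than the distance in $\C$ between the circles $\{\rho=s-\epsilon\}$ and $\{\rho=s\}$. Set $\Lambda=r/(\delta\eta)$, and let $j$ be a compatible complex structure on $S^2$ whose metric is
\[
 \Lambda^2dh^2+\Lambda^{-2}d\vartheta^2\qquad\text{on }\{|h|\leq\delta\}.
\]
Thus the equator lies in a very long neck.

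Let $J$ be a compatible almost complex structure on $X\setminus L$ such that
\begin{itemize}
\item $J=j\times i$ outside $V$;
\item $J\partial_{q_i}=-|p|\,\partial_{p_i}$ on $\{0<|p|\leq\epsilon\}$;
\item $J$ is generic on the shell $\{\epsilon<|p|<2\epsilon\}$.
\end{itemize}
Near $L$ it is cylindrical for the contact form $\alpha=p\,dq/|p|$, whose closed Reeb orbits are the closed geodesics of the flat torus. A punctured $J$-holomorphic sphere $u$ of finite energy is asymptotic to such geodesics, and so defines a class in $H_2(X,L)$.

The Fredholm index of $u$ is $\mu(u)-\chi(u)$, where $\chi(u)$ is the Euler characteristic of its domain \cite[Section~3]{DGI}. By the maximum principle, $u$ is not contained in $\{|p|\leq\epsilon\}$, so it passes through the shell. Genericity therefore makes the index nonnegative when $u$ is simple. The Riemann--Hurwitz formula extends this to multiple covers. Since $\mu$ is even, we have
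\begin{equation}\label{eq:index}
 \mu(u)\geq\chi(u)\ \text{ for all $u$},\qquad
 \mu(u)\geq\chi(u)+1=2\ \text{ for planes}.
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $P\colon\C\to X\setminus L$ be a $J$-holomorphic plane of finite energy, with area $r$ and $P\cdot S\leq1$. Then $P$ misses $N$.
\end{lemma}

\begin{proof}
Suppose that $P$ meets $N$. We first find a short loop on $P$ near $N$, and then compute the area that it encloses.

On $U\cap\{|h|<\delta\}$ we have $|dh|=1/\Lambda$. The coarea formula gives
\[
 \int_{-\delta}^{\delta}\operatorname{length}\bigl(P\cap U\cap\{h=t\}\bigr)\,dt\leq\frac r\Lambda=\delta\eta,
\]
where lengths are measured in the domain of $P$. So there are regular values $-\delta<t_-<0<t_+<\delta$ of $h\circ P$ at which this length is at most $\eta$.

The set $P^{-1}\{t_-\leq h\leq t_+,\ \rho\geq s\}$ is compact and nonempty, and $z\circ P$ is holomorphic near it. By the maximum principle, $|z\circ P|$ attains its maximum over this set at a point where $h=t$, with $t\in\{t_-,t_+\}$. Consider the component of $P^{-1}(U\cap\{h=t\})$ through that point. It is too short to reach $\{\rho=s-\epsilon\}$. It is therefore a circle, and bounds a disk $\Delta\subset\C$.

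Let $w$ be the $S^2$-component of $P$. It maps $\partial\Delta$ to the circle $\{h=t\}$. Let $d_+$ and $d_-$ be the degrees of $w|_\Delta$ over the caps $\{h>t\}$ and $\{h<t\}$. Positivity of intersections with $S$ gives $d_+\in\{0,1\}$. Near $\partial\Delta$ the map $w$ is holomorphic, and it has no critical points on $\partial\Delta$ because $t$ is a regular value. So $w|_{\partial\Delta}$ is a covering, and $d_+\neq d_-$. The loop $z\circ P|_{\partial\Delta}$ has length at most $\eta$, so Stokes' theorem gives
\begin{equation}\label{eq:subdisk}
 \bigl|\area(\Delta)-d_+(r-t)-d_-(r+t)\bigr|\leq\eta^2<\delta .
\end{equation}

We also claim that
\begin{equation}\label{eq:upper}
 0<\area(\Delta)\leq r-\epsilon .
\end{equation}
To see this, take a regular value $\epsilon'<\epsilon$ of $|p|\circ P$, and let $E$ be the unbounded component of $P^{-1}\{|p|\leq\epsilon'\}$. It misses $\partial\Delta$, and so lies outside $\Delta$. On $E$ we have $\omega=d(|p|\alpha)$ and $P^*d\alpha\geq0$. The asymptotic geodesic has length at least $1$, so $\area(E)=\epsilon'\int_{\partial E}P^*\alpha\geq\epsilon'$. Letting $\epsilon'\to\epsilon$ proves the claim.

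If $d_-\geq0$, then $d_++d_-\geq1$, and \eqref{eq:subdisk} gives $\area(\Delta)>r-2\delta$. This contradicts \eqref{eq:upper}. If $d_-<0$, then positivity of the area forces $d_+=1$, and \eqref{eq:subdisk} gives $\area(\Delta)<3\delta<\epsilon$. But then $w|_\Delta$ covers the cap $\{h>r-\epsilon\}$, over which $J$ is a product. Hence $\area(\Delta)\geq\epsilon$, again a contradiction.
\end{proof}

Next we stretch the neck. Fix a smooth positive function $\kappa$ on $[0,\infty)$ that is constant near $0$ and satisfies $\kappa(t)=t$ for $t\geq1$. Define $J_0$ on $T^*L$ by $J_0\partial_{q_i}=-\kappa(|p|)\partial_{p_i}$. For large $n$, let $J_n\in\mathcal J$ equal $J$ outside $\{|p|\leq1/n\}$, and equal the pullback of $J_0$ under $p\mapsto np$ inside this set. By (G) there is an embedded $J_n$-holomorphic sphere $F_n$ in the class $A$ through the point $q=p=0$.

By the compactness theorem of \cite{BEHWZ,CM05}, in the setting of \cite[Section~2]{DGI}, a subsequence of the $F_n$ converges to a holomorphic building of genus zero. Its top level lies in $(X\setminus L,J)$ and has total class $A$. Its middle levels, if any, lie in the symplectization of the unit cotangent bundle. Its bottom level lies in $(T^*L,J_0)$ and passes through $q=p=0$.

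\begin{lemma}\label{lem:limit}
The top level consists of two planes, each of area $r$, whose intersection numbers with $S$ are $0$ and $1$. The bottom level is the cylinder $C=\{q_2=p_2=0\}$, covered once.
\end{lemma}

\begin{proof}
We disregard constant components. The top level has total area $2r$ and total Maslov index $4$. It contains a punctured curve, since the bottom level is nonempty, so there is no area left for a closed sphere. The lower levels are exact, and no closed geodesic is contractible, so they contain neither closed curves nor planes.

Let $\nu$ be the number of planes, and let $\chi$ be the sum of the Euler characteristics of all components. Gluing along the punctures produces a union of $\chi/2$ spheres, so $\chi\geq2$. Only planes contribute positively, so $\nu\geq\chi$. Summing \eqref{eq:index} over the top level gives $4\geq\nu+\chi$. Hence $\nu=\chi=2$. The building is thus a chain of cylinders joining two planes, and both planes have Maslov index $2$.

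By \eqref{eq:type}, each plane has area $r+k(s-r)$ for some $k\in\Z$. This is positive only for $k\geq0$, because $s\geq2r$. So both planes have $k=0$ and area exactly $r$, and there is nothing else in the top level. Since $A\cdot S=1$, one plane meets $S$ once and the other misses it. The latter lies in $Z^4(2r)$ and has $\mu=2$ and $k=0$, so its boundary class is $e_1$.

Every curve in the lower levels has a positive puncture. The chain therefore descends from one plane, turns once, and rises to the other. The bottom level is nonempty, so it consists of the cylinder $u$ at which the chain turns. The ends of $u$ are asymptotic to geodesics in the classes $\pm e_1$, along which $q_2$ is constant. By Stokes' theorem, the form
\[
 d(\arctan(p_2)\,dq_2)=\frac{dp_2\wedge dq_2}{1+p_2^2}
\]
has integral zero over $u$. The splitting into the $(q_1,p_1)$- and $(q_2,p_2)$-directions is $J_0$-invariant, so this form is nonnegative on $u$. It therefore vanishes, and $q_2$ and $p_2$ are constant along $u$. Thus $u$ maps to $C$, with degree one because $e_1$ is primitive.
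\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:barrier} and~\ref{lem:limit}, the top level misses the closed set $N\subset X\setminus V$. So $F_n$ misses $N$ for large $n$ in the subsequence.

Rescale the Weinstein chart by $p\mapsto np$, which only multiplies $\omega$ by a constant. By Lemma~\ref{lem:limit}, for large $n$ the part of $F_n$ in $\{|p_1|\leq1,\ |p_2|\leq1\}$ is the graph over $C\cap\{|p_1|\leq1\}$ of a $C^1$-small map. Multiply this map by a fixed cutoff function that vanishes near $p_1=0$ and equals $1$ for $|p_1|\geq1/2$. We obtain an embedded symplectic sphere $F$ that misses $N$. It meets $L$ exactly in the circle $\Gamma=C\cap L$ of class $e_1$, and it coincides with $C$ near $\Gamma$.

The two halves of $F$ represent the classes of the two planes, so each has Maslov index $2$. Their tangent bundles already account for this index. Hence the framing of the normal bundle of $F$ given near $\Gamma$ by $(q_2,p_2)$ extends over both halves. The symplectic neighborhood theorem now gives a product neighborhood $F\times D$ whose second coordinate is $q_2-ip_2$ near $\Gamma$. After shrinking $D$, we have $L=\Gamma\times(D\cap\R)$ there. So $F$ is adapted.
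\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Let $F\times D\subset X\setminus T_0$ be a product neighborhood of the adapted sphere, and let $m\neq0$ be the linking number of $e_2$ with $T_0$. The class $e_1$ bounds a half of $F$, so its linking number is zero. Thus
\begin{equation}\label{eq:link}
 v\cdot T_0=m\,k(v)\qquad\text{for all }v\in H_2(X,L).
\end{equation}
Choose $B$ so that the band $\{|\rho|<B\}\subset Y$ contains $L$, $F\times D$ and the support of a Hamiltonian generating $\psi$. We work in the closed manifold $W=S^2\times\mathbb T^2$ obtained from $Y$ by taking $\rho$ modulo $4B$.

We use the Lagrangian quantum homology $QH(L)$ of Biran--Cornea \cite{BC}, with coefficients in $\Z_2[t,t^{-1}]$. For a monotone torus in dimension four with minimal Maslov number $2$, the unit $[L]$ is nonzero if the boundaries of the holomorphic Maslov-two disks through a generic point sum to zero in $H_1(L;\Z_2)$. Indeed, take a perfect Morse function. The unit is its maximum, and only critical points of index one can bound it in the pearl complex. The relevant coefficient is the intersection number of that sum with the descending circle of the critical point.

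\begin{lemma}\label{lem:unit}
The torus $L$ is monotone in $W$, with minimal Maslov number $2$, and $[L]\neq0$ in $QH(L)$.
\end{lemma}

\begin{proof}
The kernel of $\pi_1(L)\to\pi_1(W)$ is $\Z e_1$, because $m\neq0$, and $\pi_2(W)$ is generated by $F$. So the class of any disk with boundary on $L$ is an integer combination of the halves $D_\pm$ of $F$. Both have area $r$ and Maslov index $2$, which proves the first assertion.

Choose a compatible almost complex structure on $W$ that is a product on $F\times D$, shrinking $D$ if necessary. Let $u$ be a holomorphic disk of Maslov index $2$ through a point $x\in\Gamma$. For $\zeta\in D\setminus\R$, the holomorphic sphere $F\times\{\zeta\}$ misses $L$ and $D_\pm$. Its intersection number with $u$ is therefore zero, so it misses $u$. Thus the $D$-component of $u$, where it is defined, is a real-valued holomorphic function, and is locally constant. It follows that $u^{-1}(F)$ is open and closed, so $u$ lies in $F$. As $u$ has area $r$, it parametrizes $D_+$ or $D_-$.

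The linearized problem at either disk splits into line bundles of Maslov indices $2$ and $0$. So both disks are regular, and $x$ is a regular value of the boundary evaluation map. Disks of minimal area cannot bubble, so this count persists under a generic perturbation. The two boundaries are $e_1$ and $-e_1$, and their sum is zero.
\end{proof}

By Lemma~\ref{lem:unit}, the spectral invariant $\ell(H)=\ell([L];H)$ of Leclercq--Zapolsky \cite{LZ} is defined for Hamiltonians $H$ on $W$. We identify cappings of equal area and follow their conventions. Thus $\omega(X_H,\cdot)=-dH$, a capped chord $(\gamma,\hat\gamma)$ has action $\int_0^1H_t(\gamma(t))\,dt-\omega(\hat\gamma)$, and attaching a disk to the capping lowers the degree by its Maslov index. We need three properties.
\begin{itemize}
\item[(S1)] We have $|\ell(H)-\ell(H')|\leq\max|H-H'|$. If the time-one map of $H$ takes $L$ to a torus transverse to $L$, then $\ell(H)$ is the action of a capped chord of degree $2$.
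\item[(S2)] If $L'$ is Hamiltonian isotopic to $L$, there is a constant $c$ such that
\[
 \min_{L'}H-c\leq\ell(H)\leq\max_{L'}H+c\qquad\text{for all autonomous $H$.}
\]
\item[(S3)] If $E\subset W$ is compact and displaceable, there is a constant $c$ such that $\ell(H+G)\leq\ell(H)+c$ for all Poisson-commuting autonomous $H$ and $G$ with $G$ supported in $E$.
\end{itemize}
Property (S1) is continuity together with the definition of $\ell$, since $[L]$ has degree $2$. Property (S2) is Lagrangian control for $L'$, combined with the Hofer bound comparing the invariants of $L$ and $L'$. For (S3), the module inequality bounds $\ell(H+G)-\ell(H)$ by the Hamiltonian spectral invariant of $G$ for the class $[W]$. All of these are in \cite[Section~1]{LZ}. The Hamiltonian spectral invariant of $G$ is bounded in terms of $E$ alone, by Ostrover's displacement argument; see \cite[Section~7]{EP06} or \cite{Us}.

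Let $f$ be a smooth function on $W$ that depends only on $\rho$ and equals $\rho$ on the band.

\begin{lemma}\label{lem:growth}
For positive integers $n$, we have $\ell(nf)=ns+O(1)$.
\end{lemma}

\begin{proof}
The flow $R_t$ of $f$ acts on the band by $\theta\mapsto\theta+t$. Fix a $C^2$-small function $K$ on $W$ that, on a Weinstein neighborhood, is the pullback of a Morse function on $L$. The Hamiltonian
\[
 H_t=nf+K\circ R_{-nt}
\]
generates $R_{nt}\circ\phi_K^t$. Since $R_n$ is the identity on the band, $H$ satisfies the transversality condition in (S1). Its chords are the closed orbits $\gamma(t)=R_{nt}(x)$, where $x$ is a critical point of $K|_L$.

A capping $\hat\gamma$ is a disk whose boundary is $\gamma$ followed by a path in $L$. Let $\mu(\hat\gamma)$ be its Maslov index, for the boundary condition $dR_{nt}(T_xL)$ along $\gamma$ and $TL$ along the path. The capped chord has
\[
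 \text{action }\ n\rho(x)+K(x)-\omega(\hat\gamma)
 \qquad\text{and}\qquad
 \text{degree }\ \ind(x)-\mu(\hat\gamma),
\]
where $\ind(x)\in\{0,1,2\}$ is the Morse index. Take the capped chord of degree $2$ and action $\ell(H)$ provided by (S1). Then $-2\leq\mu(\hat\gamma)\leq0$.

Lift $\hat\gamma$ to $Y$ and push it, relative to its boundary, into $\{\rho>0\}=X\setminus T_0$. In $X$ the orbit $\gamma$ also bounds the $n$-fold cover $\Delta$ of a round disk in the factor $\C$. This cover has area $n\rho(x)$, Maslov index $2n$, and intersection number $n$ with $T_0$. So the class $v=\Delta-\hat\gamma\in H_2(X,L)$ satisfies
\[
 \omega(v)=\ell(H)-K(x),\qquad 2n\leq\mu(v)\leq2n+2,\qquad v\cdot T_0=n.
\]
By \eqref{eq:link} we have $m\,k(v)=n$. The case $n=1$ shows that $m=\pm1$, so $k(v)=mn$ for every $n$. Substituting in \eqref{eq:type} and using (S1), we obtain
\[
 \ell(nf)=n\bigl(r+m(s-r)\bigr)+O(1).
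\]
By (S2), the growth rate is at least $\min_L\rho>0$. If $m=-1$, it would be $2r-s\leq0$. Hence $m=1$, and the growth rate is $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $L'=\psi(L)$ misses $N$. Then the compact set $L'\cap\{\rho\geq s\}$ misses $\{h=0\}$. We can therefore choose nonnegative functions $g_\pm$ of $h$, supported in $\{\pm h>0\}$, such that
\[
 s':=\max_{L'}\,(f-g_+-g_-)<s .
\]
The functions $f$, $g_+$ and $g_-$ Poisson commute. The support of each $g_\pm$ is displaced by a half-turn of $S^2$ that exchanges the poles. Applying Lemma~\ref{lem:growth}, then (S3) twice, and then (S2), we find
\[
 ns+O(1)=\ell(nf)\leq\ell\bigl(n(f-g_+-g_-)\bigr)+O(1)\leq ns'+O(1).
\]
This is false for large $n$.
\end{proof}

\end{document}
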